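\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\GC}{\mathsf{GC}}
\newcommand{\SHD}{\mathsf{SHD}}
\newcommand{\ISHD}{\mathsf{ISHD}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\shd}{shd}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\level}{level}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\home}{home}
\newcommand{\ve}{\mathtt{e}}
\newcommand{\vv}{\mathtt{v}}
\newcommand{\exb}{\exists^{\geq *}}

\title{A Short Proof of the Homomorphism Counting Theorem\\ for Strict Hypertree Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

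\begin{document}
\maketitle

\begin{abstract}
The counting logic $\GC^k$ of Scheidt and Schweikardt (2023) speaks about hypergraphs, using hyperedge variables as guards for vertex variables.
Scheidt (2024) showed that its sentences of guard depth at most $k$ distinguish the same hypergraphs as homomorphism counts from hypergraphs of strict hypertree depth at most $k$, and the same as homomorphism counts from their incidence graphs.

We give a short, self-contained proof of this theorem as a cycle of three implications.
It needs no normal form for the logic and no inductive characterisation of strict hypertree depth.
We measure a labeled incidence graph by the depth of what remains when its labeled part is deleted, and we read a homomorphism count as the number of ways to choose the thresholds in one sentence so that it becomes true.
\end{abstract}

\section{Introduction}

The distinguishing power of the Weisfeiler-Leman algorithm can be described both by logic and by counting.
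Its $k$-dimensional version separates the same graphs as counting logic with $k+1$ variables~\cite{CFI}, and the same graphs as homomorphism counts from graphs of tree width at most $k$~\cite{Dvorak,DGR}.
Results of the second kind go back to Lov\'asz~\cite{Lovasz}, who showed that the counts from all graphs determine a graph up to isomorphism.
Grohe~\cite{Grohe} found the counterpart for depth: quantifier rank $k$ corresponds to tree depth $k$.
His theorem has since been reproved with game comonads by Dawar, Jakl and Reggio~\cite{DJR} and with labeled graphs by Fluck, Seppelt and Spitzer~\cite{FSS}; see also~\cite{AFSS}.

For hypergraphs, B\"oker~\cite{Boeker} related colour refinement to counts from Berge-acyclic hypergraphs.
Scheidt and Schweikardt~\cite{SS23} then introduced the logic $\GC^k$ and matched it with generalised hypertree width $k$.
Corresponding refinement algorithms for relational structures are now available~\cite{SS25,ACGLRS}.
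Our subject is the hypergraph analogue of Grohe's theorem, due to Scheidt~\cite[Theorem~6.1]{Scheidt}: guard depth $k$ corresponds to strict hypertree depth $k$, whether one counts homomorphisms between hypergraphs or between their incidence graphs.

The only earlier proof that we know is the original one, and it has three layers.
First, bounded strict hypertree depth is characterised by an inductively defined class of labeled incidence graphs, which carry guard functions and admit ``transitions'' between them.
Second, the normal form $\mathsf{RGC}^k$ and the two main technical lemmas of~\cite{SS23} are imported, and their proofs are inspected to keep track of depth.
Third, a theorem implicit in~\cite{Boeker} translates in both directions between the two kinds of homomorphisms.

\paragraph{Contributions}
We prove the full theorem (Theorem~\ref{thm:main}) from the definitions, along the cycle
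\[
\text{sentences}\ \Longrightarrow\ \text{hypergraph counts}\ \Longrightarrow\ \text{incidence graph counts}\ \Longrightarrow\ \text{sentences},
\]
where each arrow says that agreement on the left implies agreement on the right.
For the first arrow, we write down one sentence with blank thresholds, such that the number of fillings that make it true equals the number of homomorphisms.
The second arrow is a single inclusion--exclusion formula; the cycle makes its converse unnecessary.
For the third, we define the depth of a labeled incidence graph as the strict hypertree depth of its unlabeled \emph{remainder}.
This number does not refer to any choice of guards, so a plain induction over all formulas goes through.

The proof builds on several earlier ideas.
The translation of formulas into linear combinations of labeled graphs by glueing and interpolation is Dvo\v{r}\'ak's~\cite{Dvorak}, adapted to incidence graphs in~\cite{SS23} and to depth in~\cite{FSS,Scheidt}.
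Scheidt~\cite[Section~4]{Scheidt} proves an invariant of his inductive class that amounts to a bound on the depth of the remainder.
Our point is that this invariant can serve as the definition, after which the class, its transitions and the normal form can all be dropped.
The two operations in the second arrow are B\"oker's~\cite{Boeker}.
Thresholds on the quantifiers of a canonical query appear in the normal forms of~\cite{DJR}.
No result of these papers is used in our proofs.

\paragraph{Organisation}
Section~\ref{sec:prelim} recalls strict hypertree depth and relates the two kinds of homomorphisms.
Section~\ref{sec:labeled} introduces labeled incidence graphs and their depth, and Section~\ref{sec:logic} recalls the logic.
The theorem is proved in Section~\ref{sec:main}, and Section~\ref{sec:final} closes with some remarks.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Forests}
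We view a rooted forest as a finite partial order in which the \emph{ancestors} $\{s : s\leq t\}$ of every node $t$ form a chain.
The roots are the minimal nodes.
The \emph{level} of $t$ is the number of its ancestors, counting $t$ itself.
The \emph{height} is the largest level, or $0$ for the empty forest.

\paragraph{Hypergraphs and Incidence Graphs}
A \emph{hypergraph} $F$ has disjoint finite sets $V(F)$ of vertices and $E(F)$ of hyperedges.
Each hyperedge $f$ has a \emph{content} $\beta(f)\subseteq V(F)$, and each vertex lies in some hyperedge.
Contents may be empty and may repeat.
The \emph{incidence graph} $I_F$ is the two-sorted bipartite graph on $V(F)$ and $E(F)$ that joins $f$ to the members of $\beta(f)$.
It carries the same data as $F$, and we speak of vertices and hyperedges in both cases.

\subsection{Strict Hypertree Depth}

Strict hypertree depth is Scheidt's variant of the hypertree depth of Adler, Gaven\v{c}iak and Klimo\v{s}ov\'a~\cite{AGK}.
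The nodes of his forests are in bijection with the hyperedges, and we identify the two.

\begin{definition}[\cite{Scheidt}]
A \emph{strict elimination forest} for $F$ is a forest on $E(F)$ in which any two hyperedges that contain a vertex $v$ have a common ancestor that contains $v$.
The \emph{strict hypertree depth} $\shd(F)$ is the least height of such a forest.
We let $\SHD_k=\{F:\shd(F)\leq k\}$ and $\ISHD_k=\{I_F : F\in\SHD_k\}$.
\end{definition}

Equivalently, \emph{for every vertex $v$ there is a least hyperedge containing $v$}.
Indeed, by the definition a minimal hyperedge containing $v$ is an ancestor of every other one, and the converse is clear.
We call this hyperedge $\home(v)$.

\begin{lemma}\label{lem:shd}
\leavevmode
\begin{enumerate}
\item[(a)] If $F$ is the disjoint union of $F_1$ and $F_2$, then $\shd(F)\leq\max\{\shd(F_1),\shd(F_2)\}$.
\item[(b)] If $F'$ arises from $F$ by deleting a hyperedge $f$ and deleting the vertices of $f$ everywhere, then $\shd(F)\leq\shd(F')+1$.
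\item[(c)] Adding a fresh vertex to one hyperedge does not increase $\shd$, and neither does merging two vertices that lie in a common hyperedge.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take the union of the two forests.
For (b), add $f$ to a forest for $F'$ as an ancestor of all nodes.
It is the home of its own vertices, and all other vertices keep their homes.
For (c), keep the forest.
A fresh vertex lies in just one hyperedge, which is its home.
If $u,w\in\beta(f)$, then $\home(u)$ and $\home(w)$ are ancestors of $f$ and hence comparable.
The smaller one is the home of the merged vertex.
\end{proof}

\subsection{Homomorphisms}

Let $h$ map $V(F)$ to $V(K)$ and $E(F)$ to $E(K)$.
It is a \emph{homomorphism} $F\to K$ if $h(\beta(f))=\beta(h(f))$ for all $f\in E(F)$, and a homomorphism $I_F\to I_K$ if $h(\beta(f))\subseteq\beta(h(f))$ for all $f\in E(F)$.
The numbers of such maps are $\hom(F,K)$ and $\hom(I_F,I_K)$.
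For a class $\mathfrak C$ of hypergraphs or of incidence graphs, $\Hom(\mathfrak C,B)$ is the family $(\hom(A,B))_{A\in\mathfrak C}$.

An inclusion can be turned into an equality by listing the missing vertices.
This gives the one direction of B\"oker's translation~\cite{Boeker} that we need.

\begin{lemma}\label{lem:incidence}
If $\Hom(\SHD_k,G)=\Hom(\SHD_k,H)$, then $\Hom(\ISHD_k,I_G)=\Hom(\ISHD_k,I_H)$.
\end{lemma}

\begin{proof}
Let $F\in\SHD_k$ and $K\in\{G,H\}$, and let $r$ bound the sizes of all hyperedges of $G$ and $H$.
For $j\colon E(F)\to\{0,\dots,r\}$, obtain $F_j$ by adding $j(f)$ fresh vertices to each hyperedge $f$.
Let $P_j$ be the set of unordered pairs of distinct vertices of $F_j$ that lie in a common hyperedge and of which at least one is fresh.
Call a homomorphism $F_j\to K$ \emph{separating} if it is injective on every pair in $P_j$.

A separating homomorphism is the same as a homomorphism $h\colon I_F\to I_K$ together with, for each $f$, a bijection from the fresh vertices of $f$ to $\beta(h(f))\setminus h(\beta(f))$.
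So every $h\colon I_F\to I_K$ has separating extensions for exactly one $j$, and then it has $\prod_f j(f)!$ of them.
Counting the separating homomorphisms by inclusion--exclusion gives
\[
\hom(I_F,I_K)=\sum_j\frac{1}{\prod_f j(f)!}\sum_{D\subseteq P_j}(-1)^{|D|}\hom(F_j/D,\,K),
\]
where $F_j/D$ arises by merging the two vertices of every pair in $D$, with all hyperedges kept distinct.
By Lemma~\ref{lem:shd}(c), every $F_j/D$ is in $\SHD_k$.
Hence the right-hand side is the same for $K=G$ and $K=H$.
\end{proof}

\section{Labeled Incidence Graphs}\label{sec:labeled}

Our labels are the variables of the logic: \emph{vertex variables} $\vv_1,\vv_2,\dots$ and \emph{hyperedge variables} $\ve_1,\dots,\ve_k$.
An \emph{assignment} into a hypergraph $K$ maps finitely many variables to vertices or hyperedges of $K$, according to their sort.

A \emph{labeled incidence graph} $L$ is an incidence graph together with an assignment $\lambda$ into it, except that labeled vertices need not lie in any hyperedge.
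The \emph{labels} of $L$ are the variables in the domain of $\lambda$.
One element may carry several labels.
If $\nu$ is an assignment into $K$ that is defined on all labels of $L$, we put
\[
L(K,\nu)=\bigl|\{h\colon L\to I_K \text{ a homomorphism} : h(\lambda(x))=\nu(x)\text{ for all labels }x\}\bigr|.
\]

We use two standard operations.
The \emph{glueing} $L_1\cdot L_2$ arises from the disjoint union by merging $\lambda_1(x)$ with $\lambda_2(x)$ for every common label $x$.
Merged elements inherit all labels and incidences.
The graph $L-x$ arises by forgetting the label $x$ and keeping the element that carried it.
For a vertex label $x$, we only do this when $\lambda(x)$ lies in a labeled hyperedge.
Directly from the definitions,
\begin{align}
(L_1\cdot L_2)(K,\nu)&=L_1(K,\nu)\cdot L_2(K,\nu),\label{eq:glue}\\
(L-x)(K,\nu)&=\sum\nolimits_a L(K,\nu[x\mapsto a]),\label{eq:forget}
\end{align}
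where $a$ ranges over the elements of $K$ of the same sort as $x$.

\begin{definition}
The \emph{remainder} $L^\circ$ is the hypergraph obtained from $L$ by deleting all labeled hyperedges, all vertices that lie in them, and all labeled vertices.
Unlabeled hyperedges are kept even if they become empty.
We let $\depth(L)=\shd(L^\circ)$.
\end{definition}

In particular, the label-free $L$ with $\depth(L)\leq k$ are exactly the members of $\ISHD_k$.

\begin{example}
Let $L$ be the path with hyperedges $\{1,2\},\{2,3\},\dots,\{7,8\}$ and a single label on $\{4,5\}$.
Its remainder has the two components $\{1,2\},\{2,3\},\{3\}$ and $\{6\},\{6,7\},\{7,8\}$.
Rooting each at its middle hyperedge shows that $\depth(L)\leq 2$.
Further labels on the vertices $4$ and $5$ would not change the remainder.
\end{example}

\begin{lemma}\label{lem:depth}
\leavevmode
\begin{enumerate}
\item[(a)] $\depth(L_1\cdot L_2)\leq\max\{\depth(L_1),\depth(L_2)\}$.
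\item[(b)] If $x$ labels a hyperedge, then $\depth(L-x)\leq\depth(L)+1$.
\item[(c)] If $x$ labels a vertex in a labeled hyperedge, then $\depth(L-x)=\depth(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Glueing merges only labeled elements.
So an unlabeled vertex lies in a labeled hyperedge after glueing if, and only if, it did so before.
Thus $(L_1\cdot L_2)^\circ$ is the disjoint union of $L_1^\circ$ and $L_2^\circ$, and Lemma~\ref{lem:shd}(a) applies.

(b) If $\lambda(x)$ has another label, the remainder does not change.
Otherwise $\lambda(x)$ is a hyperedge of $(L-x)^\circ$, and deleting it together with its vertices gives $L^\circ$.
Apply Lemma~\ref{lem:shd}(b).

(c) The vertex is deleted with or without the label $x$, so $(L-x)^\circ=L^\circ$.
\end{proof}

\section{The Logic \texorpdfstring{$\GC^k$}{GCk}}\label{sec:logic}

\begin{definition}[\cite{SS23,Scheidt}]
The formulas of $\GC^k$ and their \emph{guard depth} $\gd$ are given by the following rules.
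\begin{itemize}
\item The atoms $\vv_i=\vv_j$, $\ve_i=\ve_j$ and $E(\ve_j,\vv_i)$ are formulas of guard depth $0$.
\item If $\varphi$ and $\psi$ are formulas, so are $\neg\varphi$ and $\varphi\wedge\psi$, of guard depth $\gd(\varphi)$ and $\max\{\gd(\varphi),\gd(\psi)\}$.
\item Let $\psi$ be a formula.
A \emph{guard} for $\psi$ is a conjunction $\Delta$ that consists of one atom $E(\ve_j,\vv_i)$, with arbitrary $j$, for each free vertex variable $\vv_i$ of $\psi$.
If $n\geq1$ and $X$ is a non-empty set of free variables of $\Delta\wedge\psi$, all of one sort, then
\[
\exists^{\geq n}X.\,(\Delta\wedge\psi)
\]
is a formula.
Its guard depth is $\gd(\psi)$ if $X$ consists of vertex variables, and $\gd(\psi)+|X|$ if $X$ consists of hyperedge variables.
\end{itemize}
\end{definition}

The atom $E(\ve_j,\vv_i)$ says that the vertex lies in the hyperedge.
The quantified formula says that at least $n$ assignments to $X$ satisfy $\Delta\wedge\psi$.
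(The cited papers write $X$ as a tuple with increasing indices.)
Empty conjunctions are true.
We allow a guard to cover more vertex variables than are free in $\psi$.
This is only a shorthand, since $\psi$ can be replaced by $\Delta\wedge\psi$.

We write $[\varphi](K,\nu)\in\{0,1\}$ for the truth value of $\varphi$ in $K$ under an assignment $\nu$ that covers its free variables.
The fragment $\GC_k$ consists of the formulas of $\GC^k$ of guard depth at most $k$, and $G\equiv_{\GC_k}H$ means that $G$ and $H$ satisfy the same sentences of $\GC_k$.

\paragraph{Templates}
A \emph{template} is built from formulas by conjunction and by quantifiers $\exb X$ whose threshold is left blank.
A \emph{filling} chooses a positive integer for each blank, independently of the other blanks.
Let $\#\tau(K,\nu)$ be the number of fillings that make the template $\tau$ true in $(K,\nu)$.
Then
\begin{equation}\label{eq:count}
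\begin{gathered}
\#\varphi=[\varphi]\ \text{ if $\varphi$ has no blanks},\qquad
\#(\tau_1\wedge\tau_2)=\#\tau_1\cdot\#\tau_2,\\
\#(\exb X.\,\tau)(K,\nu)=\sum\nolimits_{\bar a}\#\tau(K,\nu[X\mapsto\bar a]),
\end{gathered}
\end{equation}
where $\bar a$ ranges over the assignments to $X$.
The first two rules are clear.
For the third, fix a filling of $\tau$ and suppose that exactly $c$ assignments $\bar a$ satisfy it.
Then the thresholds that work for the outer quantifier are $1,\dots,c$, so this filling contributes $c$ to both sides.
The rules also show that $\#\tau(K,\nu)$ is finite.

\begin{example}
The filling $(p,q)$ makes $\exb\ve_1.\,\exb\vv_1.\,E(\ve_1,\vv_1)$ true if at least $p$ hyperedges have at least $q$ vertices.
These pairs are the cells of the Young diagram formed by the hyperedge sizes, so there are $\sum_f|\beta(f)|$ of them.
\end{example}

\section{Main Result}\label{sec:main}

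\begin{theorem}[Scheidt~\cite{Scheidt}]\label{thm:main}
For all hypergraphs $G,H$ and all $k\geq1$, the following are equivalent.
\begin{enumerate}
\item[(1)] $G\equiv_{\GC_k}H$.
\item[(2)] $\Hom(\SHD_k,G)=\Hom(\SHD_k,H)$.
\item[(3)] $\Hom(\ISHD_k,I_G)=\Hom(\ISHD_k,I_H)$.
\end{enumerate}
\end{theorem}

Lemma~\ref{lem:incidence} takes us from (2) to (3).
The next two lemmas supply the other two implications.

\begin{lemma}\label{lem:template}
For every non-empty $F\in\SHD_k$ there is a template $\tau$ such that every filling turns $\tau$ into a sentence of $\GC_k$, and $\#\tau(K)=\hom(F,K)$ for every hypergraph $K$.
\end{lemma}

\begin{proof}
Fix a strict elimination forest for $F$ of height at most $k$.
We may assume that the vertices of $F$ are vertex variables; let $z$ be a further one.
We guard each vertex by the variable for the level of its home: for $X\subseteq V(F)$ let
$\Delta_X=\bigwedge_{v\in X}E(\ve_{\level(\home(v))},v)$.

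For a hyperedge $f$ of level $\ell$, put
\[
X_f=\{v:\home(v)<f\},\qquad Y_f=\{v:\home(v)=f\}.
\]
Then $Y_f\subseteq\beta(f)\subseteq X_f\cup Y_f$, and $X_c=X_f\cup Y_f$ for every child $c$ of $f$.
The formula
\[
\theta_f\;=\;\bigwedge_{v\in\beta(f)}E(\ve_\ell,v)\;\wedge\;
\neg\exists^{\geq1}z.\Bigl(\bigwedge_{v\in\beta(f)\cup\{z\}}E(\ve_\ell,v)\;\wedge\bigwedge_{v\in\beta(f)}\neg\,z=v\Bigr)
\]
has guard depth $0$ and says that the content of $\ve_\ell$ is exactly the set of values of the variables in $\beta(f)$.
Starting at the leaves, define
\[
\tau_f\;=\;\exb\ve_\ell.\Bigl(\Delta_{X_f}\wedge\exb Y_f.\bigl(\Delta_{X_f\cup Y_f}\wedge\theta_f\wedge\bigwedge_{c\text{ child of }f}\tau_c\bigr)\Bigr),
\]
omitting the quantifier $\exb Y_f$ if $Y_f$ is empty.
By induction, the free vertex variables of $\tau_f$ are those in $X_f$, and its free hyperedge variables are among $\ve_1,\dots,\ve_{\ell-1}$.
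So all quantifiers are properly guarded, and the guard depth is the height of the subtree at $f$.

Say that the hyperedges $f'\geq f$ and the vertices $v$ with $\home(v)\geq f$ \emph{belong to} $f$.
Every vertex of a hyperedge $f'\geq f$ belongs to $f$ or lies in $X_f$, because its home is an ancestor of $f'$ and hence comparable with $f$.

\smallskip
\noindent\emph{Claim.}
Let $\nu$ be an assignment of $X_f\cup\{\ve_1,\dots,\ve_{\ell-1}\}$ into $K$ that satisfies $\Delta_{X_f}$.
Then $\#\tau_f(K,\nu)$ is the number of ways to extend $\nu|_{X_f}$ to a map $h$ on the elements belonging to $f$ such that $h(\beta(f'))=\beta(h(f'))$ for all $f'\geq f$.

\smallskip
To see this, let $\nu'$ range over the extensions of $\nu$ to $\ve_\ell$ and $Y_f$ that satisfy $\theta_f$.
Each of them satisfies $\Delta_{X_f}$ by assumption and $\Delta_{Y_f}$ because of $\theta_f$.
So \eqref{eq:count} gives
\[
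\#\tau_f(K,\nu)=\sum_{\nu'}\ \prod_{c\text{ child of }f}\#\tau_c(K,\nu').
\]
Choosing $\nu'$ means choosing $h$ on $f$ and $Y_f$ such that $h(\beta(f))=\beta(h(f))$.
Every other element belonging to $f$ belongs to exactly one child $c$, and the conditions for the hyperedges $f'\geq c$ involve only $X_f\cup Y_f$ and elements belonging to $c$.
Thus the remaining choices are independent for different children.
By induction there are $\#\tau_c(K,\nu')$ of them for the child $c$, which proves the claim.

Finally, let $\tau$ be the conjunction of the $\tau_f$ over all roots $f$.
These have no free variables, and every element of $F$ belongs to exactly one root.
Hence $\#\tau(K)=\prod_{f\text{ root}}\#\tau_f(K)=\hom(F,K)$.
\end{proof}

Now fix $G$ and $H$.
For a finite set $Z$ of variables, consider real functions on the \emph{finite} set of pairs $(K,\nu)$, where $K\in\{G,H\}$ and $\nu$ is an assignment of $Z$ into $K$.
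Let $A_d(Z)$ be the linear span of the functions $(K,\nu)\mapsto L(K,\nu)$, taken over all $L$ with labels in $Z$ and $\depth(L)\leq d$.
This space contains the constant $1$, given by the empty $L$.
It is closed under products by \eqref{eq:glue} and Lemma~\ref{lem:depth}(a).
Hence it is closed under applying polynomials.

\begin{lemma}\label{lem:span}
If $\varphi\in\GC^k$ has all its free variables in $Z$, then $[\varphi]\in A_{\gd(\varphi)}(Z)$.
\end{lemma}

\begin{proof}
We use induction on $\varphi$, for all $Z$ at once.
For an atom $\alpha$, the function $[\alpha]$ is given by a single graph $L_\alpha$ with empty remainder.
For $x=y$, take one vertex or one empty hyperedge, with the labels $x$ and $y$.
For $E(\ve_j,\vv_i)$, take a hyperedge labeled $\ve_j$ that contains one vertex, labeled $\vv_i$.
Negation and conjunction are covered by $[\neg\psi]=1-[\psi]$ and $[\psi_1\wedge\psi_2]=[\psi_1]\cdot[\psi_2]$.

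Let $\varphi=\exists^{\geq n}X.\,\chi$ with $\chi=\Delta\wedge\psi$.
By induction, $[\chi]$ is a linear combination of graphs of depth at most $\gd(\chi)$ with labels in $Z\cup X$.
For $x\in X$, let $\alpha_x$ be the atom of $\Delta$ that guards $x$ if $x$ is a vertex variable, and the atom $x=x$ otherwise.
Since $\chi$ implies $\alpha_x$, we may glue all the $L_{\alpha_x}$ onto every graph in the combination.
This changes neither the function represented nor the bound on the depth.
Afterwards every $x\in X$ is a label of every graph, and if $x$ is a vertex variable, it labels a vertex in a labeled hyperedge.

Now forget the labels in $X$, one at a time, in each of these graphs.
By Lemma~\ref{lem:depth}(b,\,c), this adds at most $|X|$ to the depth for hyperedge variables, and nothing for vertex variables.
By \eqref{eq:forget}, the resulting combination represents the number of witnesses
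\[
w(K,\nu)=\sum\nolimits_{\bar a}[\chi](K,\nu[X\mapsto\bar a]).
\]
So $w\in A_{\gd(\varphi)}(Z)$.
As $w$ takes only finitely many values, there is a polynomial $p$ that is $1$ on those that are at least $n$ and $0$ on the others.
Then $[\varphi]=p(w)\in A_{\gd(\varphi)}(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1)$\Rightarrow$(2).
The empty hypergraph has exactly one homomorphism into each of $G$ and $H$.
For any other $F\in\SHD_k$, take $\tau$ from Lemma~\ref{lem:template}.
By (1), the same fillings make $\tau$ true in $G$ and in $H$.
So $\hom(F,G)=\#\tau(G)=\#\tau(H)=\hom(F,H)$.

(2)$\Rightarrow$(3).
This is Lemma~\ref{lem:incidence}.

(3)$\Rightarrow$(1).
Let $\varphi$ be a sentence of $\GC_k$.
Lemma~\ref{lem:span} with $Z=\emptyset$ yields reals $c_i$ and label-free graphs $L_i$ of depth at most $k$ such that $[\varphi](K)=\sum_i c_i\hom(L_i,I_K)$ for both $K=G$ and $K=H$.
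Each $L_i$ lies in $\ISHD_k$, so (3) gives $[\varphi](G)=[\varphi](H)$.
\end{proof}

\section{Final Remarks}\label{sec:final}

We have proved both equivalences of Scheidt's theorem for arbitrary hypergraphs, including those with empty or repeated hyperedges.
The proof also shows how little of the syntax matters.
Lemma~\ref{lem:span} never uses the bound on the number of hyperedge variables, and it uses a guard only for a vertex variable that is being quantified.
So Theorem~\ref{thm:main} remains true for the larger logic that has arbitrarily many hyperedge variables and demands only these guards, as long as the guard depth is at most $k$.

\paragraph{Further Research}
The remainder is suited to depth, because forgetting a hyperedge label adds a single root to an elimination forest.
It does not record how labels are reused, so our argument does not give the theorem of Scheidt and Schweikardt~\cite{SS23} on generalised hypertree width.
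It would be interesting to find an equally simple measure of labeled incidence graphs that controls width, or width and depth together, as is known for graphs~\cite{DJR,AFSS}.

\end{document}
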